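# A Short Proof of Optimal and Adaptive Inference for Monotone Graph Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract**

We revisit confidence intervals for a monotone invariant of the graph of a Gaussian graphical model. Lu, Neykov and Liu (2017) showed that their skip-down interval is valid, adaptive and optimal. The deepest part of their result is a generic minimax lower bound, which they prove by counting closed walks in a mixture of planted graphs. This paper makes two contributions. (i) We derive that lower bound in a few lines from one family of precision matrices and Fatou's lemma. The argument holds at every sample size and needs fewer hypotheses. (ii) We derive validity and adaptivity from a single property of critical edges. As a complement, we give a short proof of a lower bound for intervals that need to cover only under a minimal signal strength condition.

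## 1 Introduction

A Gaussian graphical model records the conditional dependence among $d$ variables in the support of a precision matrix $\Theta$. The whole graph can be recovered only when every edge is strong. It is therefore natural to ask for less, such as a confidence interval for the maximum degree or the number of connected components.

Neykov et al. (2019) developed tests and minimax lower bounds for such combinatorial features. Lu, Neykov and Liu (2017), cited below as LNL, treated all invariants that cannot decrease when edges are added. Their skip-down interval has asymptotically correct coverage, and its expected length is essentially at most an oracle length determined by the strong edges (their Theorems 4.1 and 4.5). Their Theorem 6.1 shows that no honest interval improves uniformly on $1-2\alpha$ times the oracle length. We take this lower bound as the main theorem, and we also reprove the matching upper bounds.

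The only earlier proof of the main theorem that we know is the original one. It compares one precision matrix with a mixture over many planted copies of a larger graph. The $\chi^2$-divergence is expanded into weighted closed walks, spectral norms are controlled by the Nash-Williams forest decomposition, and overlaps are handled by negative association. Our contributions concern three parts of this theory.

- **Fundamental Limits.** An honest interval, as defined by LNL, must also cover when some edges are arbitrarily weak. We add the missing edges with weight $\varepsilon$ and let $\varepsilon\to0$ with $n$ and $d$ fixed. This proves the main theorem with none of the tools above (Theorem 5.1 and Corollary 5.2).

- **Theory of Inference.** Non-critical edges can be added all at once without changing the invariant. This fact gives both validity and adaptivity of the skip-down method (Theorems 4.1 and 4.2).

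- **Minimal Signal Strength.** The original mixture argument also applies to intervals that need to cover only when all edges have a given strength. This is more than the main theorem asserts. We recover it by conditioning on the overlap of two planted graphs, with no walk counting (Theorem 5.3).

The underlying principles are known. The continuity argument goes back to Bahadur and Savage (1956). Its closest antecedent is Donoho (1988), who showed that semicontinuous functionals such as the number of modes admit only one-sided inference; see Bertanha and Moreira (2020) for a general account. Bounding expected length through simultaneous coverage of two values is standard (Low, 1997; Cai and Guo, 2017). Our validity proof follows the induction of Romano and Wolf (2005) and Goeman and Solari (2010). Theorem 5.3 uses the mixture of LNL, the usual second moment method, and a weak form of a spectral bound of Hayes (2006). We prove what we need from each of these.

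### 1.1 Notation

Graphs have vertex set $[d]=\{1,\dots,d\}$ and are identified with their edge sets. The complete graph is $\overline E$. For an edge set $E$, we write $V(E)$ for its non-isolated vertices, $d_{\max}(E)$ for its maximum degree and $A_E$ for its adjacency matrix. The off-diagonal support of a symmetric matrix $\Theta$ is $E(\Theta)$. The norms $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_F$ of a matrix are the largest absolute column sum, the operator norm and the Frobenius norm. Symmetric matrices satisfy $\|B\|_2\le\|B\|_1$. In asymptotic statements, $d\to\infty$ as $n\to\infty$.

### 1.2 Paper Organization

Section 2 gives the combinatorial background, and Section 3 describes the model and the method. Section 4 states the upper bounds and Section 5 the lower bounds. All proofs are in the supplement after the references. The proof of the main theorem is in Section S.2.1 and uses only Section 3.1.

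## 2 Preliminaries on Monotone Invariants

A *monotone invariant* is an integer-valued function $\mathcal I$ of graphs that is unchanged by relabeling vertices and satisfies $\mathcal I(E)\le \mathcal I(F)$ for $E\subseteq F$. Examples are the maximum degree, the negative number of components and the negative number of isolated nodes. The next two notions are those used by LNL.

**Definition 2.1** (Hollow graph). A graph $E$ is *$R$-hollow* if $|F|\le R(|V(F)|-1)$ for every nonempty $F\subseteq E$. A sequence of graphs is *hollow* if this holds with a fixed $R$.

**Definition 2.2** (Critical edges). The critical edge set of $E$ is
$$\mathcal C(E)=\{e:\ \mathcal I(F\cup\{e\})>\mathcal I(F)\text{ for some }F\supseteq E\}.$$

Note that $\mathcal C(E)$ is disjoint from $E$. The analysis of the skip-down method needs only the following property.

**Lemma 2.3** (Skipping). If $H\cap\mathcal C(E)=\varnothing$, then

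(a) $\mathcal I(F\cup H)=\mathcal I(F)$ for every $F\supseteq E$;

(b) $\mathcal C(E)\subseteq\mathcal C(H)$.

## 3 The Inferential Problem and the Skip-Down Method

### 3.1 Parameter Spaces and Honest Intervals

We observe i.i.d. vectors $X_1,\dots,X_n\sim N(0,\Theta^{-1})$, where $\Theta$ belongs to
$$\mathcal U_s=\Big\{\Theta=\Theta^T:\ \lambda_{\min}(\Theta)\ge1/\rho,\ \|\Theta\|_1\le M,\ \max_j\|\Theta_j\|_0\le s\Big\}.$$
The constants satisfy $M>1/\rho$, since otherwise no member of $\mathcal U_s$ has an edge. Put $a=(M+1/\rho)/2$ and $b=(M-1/\rho)/2$. For symmetric $B$ with zero diagonal, the inequality $\|B\|_2\le\|B\|_1$ gives
$$\|B\|_1\le b\ \text{ and }\ d_{\max}(E(B))<s\quad\Longrightarrow\quad aI+B\in\mathcal U_s. \tag{3.1}$$

Fix a monotone invariant $\mathcal I$ and a range $I_L^*<I_U^*$, and write $\mathcal I(\Theta)=\mathcal I(E(\Theta))$. For $\theta\ge0$, let
$$\mathcal U(\theta)=\big\{\Theta\in\mathcal U_s:\ I_L^*\le\mathcal I(\Theta)\le I_U^*,\ \ |\Theta_e|\ge\theta\text{ for all }e\in E(\Theta)\big\}.$$
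An interval with endpoints $\widehat L\le\widehat U$ is *honest* if
$$\mathbb P_\Theta\big(\widehat L\le\mathcal I(\Theta)\le\widehat U\big)\ge1-\alpha\qquad\text{for all }\Theta\in\mathcal U(0). \tag{3.2}$$
This is exactly the class (4.7) of LNL. An upper bound $\widehat U\ge I_L^*$ is honest if $[I_L^*,\widehat U]$ is honest.

Let $\tau=C\sqrt{\log d/n}$ for a fixed, sufficiently large constant $C$. The significant edges and the oracle length are
$$E_{\rm Sig}(\Theta)=\{e:|\Theta_e|\ge\tau\},\qquad \ell(\Theta)=I_U^*-\mathcal I(E_{\rm Sig}(\Theta)).$$

### 3.2 The Skip-Down Method

The method takes estimates $\widehat\Theta^d_e$ and critical values $c(\alpha,E)$. It starts from $\widehat E_0=\varnothing$ and sets
$$\widehat E_t=\widehat E_{t-1}\cup\Big\{e\in\mathcal C(\widehat E_{t-1}):\ \sqrt n\,|\widehat\Theta^d_e|>c\big(\alpha,\mathcal C(\widehat E_{t-1})\big)\Big\}$$
until no edge is added or $\mathcal I(\widehat E_t)\ge I_U^*$. Let $\widehat E$ be the final set, and let $\widehat{\mathcal I}_L$ be the point of $[I_L^*,I_U^*]$ nearest to $\mathcal I(\widehat E)$. The method reports $[\widehat{\mathcal I}_L,I_U^*]$ and rejects $H_{0k}:\mathcal I(\Theta)\le k$ for each $k<\widehat{\mathcal I}_L$.

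For nonempty $E$, put $T_E=\max_{e\in E}\sqrt n\,|\widehat\Theta_e^d-\Theta_e|$. We use three properties of the inputs.

- **(Q1)** $c(\alpha,E)\le c(\alpha,F)$ whenever $\varnothing\ne E\subseteq F$.
- **(Q2)** $\mathbb P_\Theta(T_E>c(\alpha,E))\le\alpha+o(1)$, uniformly in $\Theta\in\mathcal U_s$ and $E\neq\varnothing$.
- **(Q3)** $\mathbb P_\Theta(T_{\overline E}+c(\alpha,\overline E)\ge\sqrt n\,\tau)=o(d^{-2})$, uniformly in $\Theta\in\mathcal U_s$.

Property (Q2) is what we need from hypothesis (3.5) of LNL, written with the absolute values that the two-sided rejection rule requires. Property (Q1) holds for bootstrap quantiles, and LNL use it in their display (S.2). Calibration alone says nothing about accuracy, and LNL prove their length bounds for the debiased CLIME estimator under $(\log(dn))^6/n+s^2(\log(dn))^4/n=o(1)$. The next proposition shows that (Q3) covers that setting.

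**Proposition 3.1.** If $(\log d)^2=o(n)$, the debiased CLIME estimator with multiplier bootstrap critical values, defined in Section S.3, satisfies (Q1) and (Q3).

The lower bounds use none of (Q1)–(Q3).

## 4 Theory of the Skip-Down Method

### 4.1 Validity

The interval misses the truth, or a true hypothesis is rejected, only if $\widehat{\mathcal I}_L>\mathcal I(\Theta)$. The following statement therefore gives both conclusions of Theorem 4.1 of LNL.

**Theorem 4.1** (Coverage and family-wise error). Under (Q1) and (Q2),
$$\limsup_{n\to\infty}\ \sup_{\Theta\in\mathcal U(0)}\mathbb P_\Theta\big(\widehat{\mathcal I}_L>\mathcal I(\Theta)\big)\le\alpha .$$

The proof does not use normality, so it also applies to the non-Gaussian models in Section 5 of LNL.

### 4.2 Adaptivity

**Theorem 4.2** (Expected length). Assume (Q1), (Q3) and $I_U^*-I_L^*=O(d^2)$. Then, uniformly over $\Theta\in\mathcal U(0)$,
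$$\mathbb E_\Theta\widehat{\mathcal I}_L\ge\mathcal I(E_{\rm Sig}(\Theta))-o(1).$$

Subtracting from $I_U^*$ shows that the expected length is at most $\ell(\Theta)+o(1)$. Subtracting from $\mathcal I(\Theta)$ bounds the expected shortfall of the lower endpoint. These two bounds give Theorems 4.5 and 4.6 of LNL.

## 5 Generic Lower Bounds

### 5.1 The Main Theorem

The lower bound needs only two nested graphs that attain the ends of the range.

**Theorem 5.1** (Finite-sample lower bound). Fix $n\ge1$, $d\ge2$ and $\theta\ge0$, and put $\mu=\max(\theta,\tau)$. Suppose that $E_0\subseteq E_1$ satisfy
$$\mathcal I(E_0)=I_L^*,\qquad \mathcal I(E_1)=I_U^*,\qquad d_{\max}(E_1)<s, \tag{5.1}$$
and that $\mu\,d_{\max}(E_0)<b$. Then $\Theta_0=aI+\mu A_{E_0}$ belongs to $\mathcal U(\theta)$ and has $\ell(\Theta_0)=I_U^*-I_L^*$. Every honest interval satisfies
$$\mathbb E_{\Theta_0}[\widehat U-\widehat L]\ge(1-2\alpha)(I_U^*-I_L^*),$$
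and every honest upper bound satisfies
$$\mathbb E_{\Theta_0}[\widehat U-\mathcal I(\Theta_0)]\ge(1-\alpha)(I_U^*-I_L^*).$$

The idea is that $\Theta_0$ is a limit of matrices with graph $E_1$. An honest interval covers $I_U^*$ under each of them, so it also covers $I_U^*$ under $\Theta_0$, where the true value is $I_L^*$.

**Corollary 5.2** (Theorems 6.1 and 6.2 of LNL). Let $E_L\subseteq E_U$, where $E_U$ is hollow, $|V(E_L)|=O(1)$ and $|V(E_U)|=o(\sqrt d)$. Let $E_0$ consist of $E_L$ and $N$ further copies of $E_L$, all vertex-disjoint, where $\sqrt d\le N\le d/(2|V(E_L)|)$. Suppose that $E_0$ and $E_1=E_0\cup E_U$ satisfy (5.1), and that
$$\theta\le C_1\sqrt{\log d/n},\qquad d_{\max}(E_U)\sqrt{\log d/n}\le C_2 .$$
Here $C_1$ is arbitrary and $C_2<b/\max(C,C_1)$; if $\log d=o(n)$, then $C_2$ is arbitrary too. Then
$$\liminf_{n\to\infty}\ \inf_{[\widehat L,\widehat U]\text{ honest}}\ \sup_{\Theta\in\mathcal U(\theta),\ \ell(\Theta)>0}\frac{\mathbb E_\Theta[\widehat U-\widehat L]}{\ell(\Theta)}\ge1-2\alpha, \tag{5.2}$$
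and, for all large $n$,
$$\inf_{\widehat U\text{ honest}}\ \sup_{\Theta\in\mathcal U(\theta)}\mathbb E_\Theta[\widehat U-\mathcal I(\Theta)]\ge(1-\alpha)(I_U^*-I_L^*).$$

We have made explicit the conditions that place the construction inside $\mathcal U_s$, namely $d_{\max}(E_1)<s$ and the size of $C_2$. The original proof needs them as well. For instance, when $s=1$ the graph is known to be empty and no lower bound can hold. Hollowness, the condition $|V(E_U)|=o(\sqrt d)$ and the number of copies play no part in our proof.

**Example 5.1** (Maximum degree). Take nested stars with $I_L^*$ and $I_U^*$ edges. Theorem 5.1 applies whenever $0\le I_L^*<I_U^*<\min(s,d)$ and $\mu I_L^*<b$.

**Example 5.2** (Components and isolated nodes). Let $P_j$ be the path on the vertices $1,\dots,j$. It has $d-j+1$ components. It has $d-j$ isolated nodes if $j\ge2$, and $d$ if $j=1$. These nested paths attain every possible value of both invariants. If $s\ge3$ and $2\mu<b$, Theorem 5.1 therefore applies to every range with attainable endpoints. The corresponding examples in LNL require $I_U^*-I_L^*=o(\sqrt d)$.

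### 5.2 Coverage under Minimal Signal Strength

Suppose now that (3.2) is imposed only on $\mathcal U(\theta)$, so that arbitrarily weak edges are excluded. The next result is not needed for the main theorem. It shows that the additional information in the original mixture argument also has a short proof.

**Theorem 5.3.** Let the graphs be as in Corollary 5.2, with the $N$ copies disjoint from $V(E_U)$, and put $k=|V(E_U)|$. There are constants $C_1,C_2>0$ such that, if
$$0<\theta\le C_1\sqrt{\log(d/k^2)/n},\qquad d_{\max}(E_U)\sqrt{\log d/n}\le C_2,$$
then (5.2) holds with the infimum taken over all intervals having coverage at least $1-\alpha$ on $\mathcal U(\theta)$.

When $k\le d^{1/2-\delta}$ for a fixed $\delta>0$, the permitted signal has order $\sqrt{\log d/n}$. The overlap estimate in Section S.2.2 of LNL also has a term of order $k^2/d$. The logarithm of its reciprocal is there taken to have order $\log d$, which does not follow from $k=o(\sqrt d)$ alone. Remark S.1 shows that the mixture can indeed be detected near this boundary. Corollary 5.2 holds in the whole range.

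## 6 Discussion

Two separate phenomena limit inference on monotone invariants. The absence of useful honest upper bounds comes from semicontinuity and occurs in every dimension. The scale $\sqrt{\log d/n}$ comes from the unknown location of the edges, and it enters the lower bound only when weak edges are excluded from the coverage requirement. Hollowness and the disjoint copies belong to this second problem. It would be interesting to find its exact signal threshold for a general monotone invariant.

## References

BAHADUR, R. R. and SAVAGE, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* **27** 1115–1122.

BERTANHA, M. and MOREIRA, M. J. (2020). Impossible inference in econometrics: Theory and applications. *J. Econometrics* **218** 247–270.

BOUCHERON, S., LUGOSI, G. and MASSART, P. (2013). *Concentration Inequalities*. Oxford University Press.

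CAI, T. T. and GUO, Z. (2017). Confidence intervals for high-dimensional linear regression: Minimax rates and adaptivity. *Ann. Statist.* **45** 615–646.

CAI, T., LIU, W. and LUO, X. (2011). A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. *J. Amer. Statist. Assoc.* **106** 594–607.

DONOHO, D. L. (1988). One-sided inference about functionals of a density. *Ann. Statist.* **16** 1390–1420.

GOEMAN, J. J. and SOLARI, A. (2010). The sequential rejection principle of familywise error control. *Ann. Statist.* **38** 3782–3810.

HAYES, T. P. (2006). A simple condition implying rapid mixing of single-site dynamics on spin systems. In *Proc. IEEE Symposium on Foundations of Computer Science*.

LOW, M. G. (1997). On nonparametric confidence intervals. *Ann. Statist.* **25** 2547–2554.

LU, J., NEYKOV, M. and LIU, H. (2017). Adaptive inferential method for monotone graph invariants. *arXiv:1707.09114*.

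NEYKOV, M., LU, J. and LIU, H. (2019). Combinatorial inference for graphical models. *Ann. Statist.* **47** 795–827.

ROMANO, J. P. and WOLF, M. (2005). Exact and approximate stepdown methods for multiple hypothesis testing. *J. Amer. Statist. Assoc.* **100** 94–108.

VERSHYNIN, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

---

# Technical Supplement

## S.1 Proofs for the Skip-Down Method

### S.1.1 Proof of Lemma 2.3

Add the edges of $H$ to $F$ one at a time. An edge that raised $\mathcal I$ would belong to $\mathcal C(E)$, so none does. This proves (a).

For (b), let $e\in\mathcal C(E)$ and choose $F\supseteq E$ as in Definition 2.2. By monotonicity and (a),
$$\mathcal I(F\cup H\cup\{e\})\ge\mathcal I(F\cup\{e\})>\mathcal I(F)=\mathcal I(F\cup H).$$
Hence $e\in\mathcal C(H)$. ∎

### S.1.2 Proof of Theorem 4.1

Let $\mathcal C^*=\mathcal C(E(\Theta))$. Since $\Theta$ vanishes on $\mathcal C^*$, (Q2) shows that with probability at least $1-\alpha-o(1)$, uniformly in $\Theta$,
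$$\sqrt n\,|\widehat\Theta^d_e|\le c(\alpha,\mathcal C^*)\quad\text{for all }e\in\mathcal C^*.$$
On this event every $\widehat E_t$ avoids $\mathcal C^*$. This is clear if $t=0$ or $\mathcal C^*=\varnothing$. Otherwise, if $\widehat E_{t-1}$ avoids $\mathcal C^*$, Lemma 2.3(b) gives $\mathcal C^*\subseteq\mathcal C(\widehat E_{t-1})$. By (Q1), step $t$ uses a threshold of at least $c(\alpha,\mathcal C^*)$, so it adds no edge of $\mathcal C^*$.

Lemma 2.3(a) now gives $\mathcal I(\widehat E)\le\mathcal I(E(\Theta)\cup\widehat E)=\mathcal I(\Theta)$. Since $\mathcal I(\Theta)\ge I_L^*$, we obtain $\widehat{\mathcal I}_L\le\mathcal I(\Theta)$. ∎

### S.1.3 Proof of Theorem 4.2

Write $S=E_{\rm Sig}(\Theta)$. Outside the event in (Q3), every $e\in S$ has
$$\sqrt n\,|\widehat\Theta^d_e|\ge\sqrt n\,\tau-T_{\overline E}>c(\alpha,\overline E).$$
By (Q1), it follows that $\widehat E_1\supseteq S\cap\mathcal C(\varnothing)$. Lemma 2.3(a), with $E=\varnothing$ and $H=S\setminus\mathcal C(\varnothing)$, gives $\mathcal I(S\cap\mathcal C(\varnothing))=\mathcal I(S)$. Since $\mathcal I(S)\le I_U^*$, we get $\widehat{\mathcal I}_L\ge\mathcal I(S)$.

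On the exceptional event we still have $\mathcal I(S)-\widehat{\mathcal I}_L\le I_U^*-I_L^*$. Therefore
$$\mathcal I(S)-\mathbb E_\Theta\widehat{\mathcal I}_L\le O(d^2)\cdot o(d^{-2})=o(1).\qquad∎$$

## S.2 Proofs for the Lower Bounds

### S.2.1 Proof of the Main Theorem

*Proof of Theorem 5.1.* For $\varepsilon\ge0$, let
$$\Theta_\varepsilon=aI+\mu A_{E_0}+\varepsilon A_{E_1\setminus E_0}.$$
Since $\mu\,d_{\max}(E_0)<b$, (3.1) gives $\Theta_\varepsilon\in\mathcal U_s$ for all small $\varepsilon\ge0$. Every edge of $\Theta_0$ has weight $\max(\theta,\tau)$, so $\Theta_0\in\mathcal U(\theta)$ and $\ell(\Theta_0)=I_U^*-I_L^*$. For small $\varepsilon>0$, the graph of $\Theta_\varepsilon$ is $E_1$, so $\mathcal I(\Theta_\varepsilon)=I_U^*$ and $\Theta_\varepsilon\in\mathcal U(0)$.

As $\varepsilon\downarrow0$, the density of the sample under $\Theta_\varepsilon$ converges pointwise to its density under $\Theta_0$. Fatou's lemma and (3.2) give
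$$\mathbb P_{\Theta_0}(\widehat U<I_U^*)\le\liminf_{\varepsilon\downarrow0}\mathbb P_{\Theta_\varepsilon}(\widehat U<I_U^*)\le\alpha .$$
This proves the claim for upper bounds, since they satisfy $\widehat U\ge I_L^*$.

For an interval, (3.2) at $\Theta_0$ also gives $\mathbb P_{\Theta_0}(\widehat L>I_L^*)\le\alpha$. So the nonnegative variable $\widehat U-\widehat L$ is at least $I_U^*-I_L^*$ with probability at least $1-2\alpha$. ∎

*Proof of Corollary 5.2.* The copies are vertex-disjoint, so $d_{\max}(E_0)=d_{\max}(E_L)\le d_{\max}(E_U)$. Hence $\mu\,d_{\max}(E_0)\le\max(C,C_1)\,C_2<b$. If instead $\log d=o(n)$, then $\mu\,d_{\max}(E_0)\to0$ because $|V(E_L)|=O(1)$. In both cases Theorem 5.1 applies for all large $n$, and we bound each supremum from below by its value at $\Theta_0$. ∎

### S.2.2 Proof of Theorem 5.3

Let $r=|V(E_L)|\le r_0$ for a constant $r_0$, and let $D=d_{\max}(E_U)=d_{\max}(E_1)$. Let $E_U$ be $R$-hollow with $R\ge1$. Choose $C_1$, and then $C_2$, so that
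$$36R^2\rho^2C_1^2\le\frac1{4(r_0+1)},\qquad \max(C,C_1)\,C_2<\min\Big(b,\frac1{3\rho}\Big).$$
With $\mu$ and $\Theta_0$ as in Theorem 5.1, we have $\mu D<b$ and $\rho\theta D\le1/3$.

**The mixture.** Let $B_0=V(E_L)$, and let $B_1,\dots,B_N$ be the vertex sets of the copies. For large $d$, the graph $E_0$ has $d-(N+1)r\ge d/3$ isolated vertices. Define a random automorphism $\pi$ of $E_0$ as follows. Exchange $B_0$ with a uniformly chosen $B_j$, $j\in[N]$, along an isomorphism, and independently permute the isolated vertices uniformly. Put
$$A=A_{\pi(E_U\setminus E_L)},\qquad\Theta_\pi=\Theta_0+\theta A,\qquad W=\pi(V(E_U))=B_j\cup S.$$
Here $S$ is a uniform set of $k-r$ isolated vertices. The graph of $\Theta_\pi$ is $\pi(E_1)$. Hence $\mathcal I(\Theta_\pi)=I_U^*$, and $\Theta_\pi\in\mathcal U(\theta)$ by (3.1).

Let $\Lambda_\pi=d\mathbb P_{\Theta_\pi}/d\mathbb P_{\Theta_0}$, and write $\mathbb E_0=\mathbb E_{\Theta_0}$. For two outcomes $\pi,\pi'$, with $K=W\cap W'$, we will show that
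$$\mathbb E_0[\Lambda_\pi\Lambda_{\pi'}]\le z^{|K|},\qquad z=\exp(36R^2\rho^2n\theta^2). \tag{S.1}$$

**Two consequences of hollowness.** We have
$$\|A_{KK}\|_F^2\le2R|K|,\qquad\|A\|_2^2\le8RD. \tag{S.2}$$
The first bound counts the edges inside $K$. For the second, every nonempty subgraph has a non-isolated vertex of degree at most $2R$. Orient its edges outward, delete it, and repeat. This writes $A=O+O^T$, where the $0$–$1$ matrix $O$ has row sums at most $2R$ and column sums at most $D$. Thus $\|O\|_2^2\le\|O\|_1\|O^T\|_1\le2RD$.

**Conditioning on the overlap.** The matrix $Q=\Theta_0^{-1/2}$ has $\|Q\|_2^2\le\rho$. It is block diagonal over the sets $B_i$ and the single isolated vertices, and $W$, $W'$ and $K$ are unions of these blocks.

The transformed observations $Y_i=Q^{-1}X_i$ are standard normal under $\Theta_0$. Under $\Theta_\pi$ they have precision $I+T$, where $T=\theta QAQ$ vanishes outside $W\times W$ and $\|T\|_2\le\rho\theta D\le1/3$. Their covariance is $I-H$, where
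$$H=T(I+T)^{-1}=T-T^2(I+T)^{-1},\qquad\|H\|_2\le1/2 .$$
Since $T_{KK}=\theta Q_{KK}A_{KK}Q_{KK}$, (S.2) gives
$$\|H_{KK}\|_F\le\rho\theta\sqrt{2R|K|}+\sqrt{|K|}\cdot\tfrac32\rho^2\theta^2\cdot8RD\le6R\rho\theta\sqrt{|K|}.$$

Let $Y_K$ collect the coordinates in $K$ of all $n$ observations. Then $\Lambda_\pi^K=\mathbb E_0[\Lambda_\pi\mid Y_K]$ is the likelihood ratio of $n$ draws from $N(0,I-H_{KK})$ against $N(0,I)$. The likelihood ratio of $N(0,1-h)$ against $N(0,1)$ has second moment $(1-h^2)^{-1/2}\le e^{h^2}$ for $|h|\le1/2$. Diagonalizing $H_{KK}$, we obtain
$$\mathbb E_0[(\Lambda_\pi^K)^2]\le\exp\big(n\|H_{KK}\|_F^2\big)\le z^{|K|},$$
and the same bound holds for $\pi'$.

The variables $\Lambda_\pi$ and $\Lambda_{\pi'}$ depend only on $Y_W$ and $Y_{W'}$, respectively. Under $\Theta_0$ they are therefore conditionally independent given $Y_K$. So $\mathbb E_0[\Lambda_\pi\Lambda_{\pi'}]=\mathbb E_0[\Lambda^K_\pi\Lambda^K_{\pi'}]$, and the Cauchy–Schwarz inequality proves (S.1).

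**Averaging.** Let $\pi$ and $\pi'$ be independent. Then $|K|=r\,\mathbb 1\{j=j'\}+|S\cap S'|$, and the two terms are independent. A fixed set $Z$ lies in $S'$ with probability at most $(3k/d)^{|Z|}$, so
$$\mathbb E\big[z^{|S\cap S'|}\mid S\big]\le\sum_{Z\subseteq S}z^{|Z|}\,\mathbb P(Z\subseteq S')\le(1+3zk/d)^k .$$
The choice of $C_1$ gives $z^r\le d^{1/4}$ and $z\le(d/k^2)^{1/4}$. For the mixture $\overline{\mathbb P}=\mathbb E_\pi\mathbb P_{\Theta_\pi}$, we conclude that
$$1+\chi^2(\overline{\mathbb P},\mathbb P_{\Theta_0})\le\mathbb E z^{|K|}\le\exp\Big(\frac{z^r}N+\frac{3zk^2}d\Big)\le\exp\Big(d^{-1/4}+3(k^2/d)^{3/4}\Big)\to1 .$$

Total variation is at most $\sqrt{\chi^2}$. Uniformly over intervals with coverage $1-\alpha$ on $\mathcal U(\theta)$, we thus have
$$\mathbb P_{\Theta_0}(\widehat U<I_U^*)\le\overline{\mathbb P}(\widehat U<I_U^*)+o(1)\le\alpha+o(1).$$
Together with $\mathbb P_{\Theta_0}(\widehat L>I_L^*)\le\alpha$ and $\ell(\Theta_0)=I_U^*-I_L^*$, this proves (5.2). ∎

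**Remark S.1.** For this mixture, $\log(d/k^2)$ cannot in general be replaced by $\log d$. Let $E_L=\varnothing$, and let $E_U$ be a star on $k=\lfloor\sqrt d/(\log d)^{1/4}\rfloor$ vertices. Take $n=d^2$ and $\theta=C_1\sqrt{\log d/n}$ for any $C_1>0$. With $x_v\in\mathbb R^n$ denoting the data at node $v$, put
$$J_u=a\sum_{v\ne u}(x_u^Tx_v)^2/\|x_u\|_2^2 .$$
Under $\Theta_0=aI$, each $J_u$ is $\chi^2_{d-1}$, so $\max_uJ_u\le d+O_P(\sqrt{d\log d})$.

If a star is planted with center $u$, then given $x_u$, the variable $J_u$ is noncentral $\chi^2_{d-1}$ with noncentrality $\nu=(k-1)\theta^2\|x_u\|_2^2/a$. With probability tending to one, $\nu$ has order $\sqrt d\,(\log d)^{3/4}$. Since $J_u=d+\nu+O_P(\sqrt d)$, the statistic $\max_uJ_u$ distinguishes $\overline{\mathbb P}$ from $\mathbb P_{\Theta_0}$ with vanishing error.

## S.3 Proof of Proposition 3.1

Let $\Sigma=\Theta^{-1}$, $\widehat\Sigma=n^{-1}\sum_iX_iX_i^T$ and $\lambda=C_\lambda\sqrt{\log d/n}$ for a large constant $C_\lambda$. The CLIME column $\widehat\Theta_j$ (Cai et al., 2011) minimizes $\|\beta\|_1$ subject to $\|\widehat\Sigma\beta-\mathbf e_j\|_\infty\le\lambda$. For $j<k$, set
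$$\widehat\Theta^d_{jk}=\widehat\Theta_{jk}-\frac{\widehat\Theta_j^T(\widehat\Sigma\widehat\Theta_k-\mathbf e_k)}{\widehat\Theta_j^T\widehat\Sigma_j},\qquad Z_{jk}=\frac1{\sqrt n}\sum_{i=1}^n\xi_i\,\widehat\Theta_j^T(X_iX_i^T\widehat\Theta_k-\mathbf e_k),$$
where the $\xi_i$ are independent standard normal multipliers. The critical value $c(\alpha,E)$ is the $(1-\alpha)$-quantile of $\max_{e\in E}|Z_e|$ given the data. Property (Q1) is immediate.

For (Q3), note that each coordinate $X_{iu}$ has variance at most $\rho$. We use two standard inequalities.

- Bernstein's inequality (Vershynin, 2018, Section 2.8) gives $\mathbb P(|\widehat\Sigma_{uv}-\Sigma_{uv}|>\rho t)\le2e^{-\kappa nt^2}$ for $0<t\le1$, with a universal $\kappa>0$.
- For a standard normal vector $g$ and a $1$-Lipschitz function $f$, we have $\mathbb P(f(g)>\mathbb Ef(g)+t)\le e^{-t^2/2}$ (Boucheron et al., 2013, Theorem 5.6).

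Apply the second to $f(g)=\|g\|_4$ on $\mathbb R^n$, whose mean is at most $(3n)^{1/4}$, with $t=n^{1/4}$. Since $\log d=o(\sqrt n)$, union bounds show that with probability $1-O(d^{-3})$,
$$\max_{u,v}|\widehat\Sigma_{uv}-\Sigma_{uv}|\le\lambda/M,\qquad\max_u\Big(\frac1n\sum_iX_{iu}^4\Big)^{1/4}\le3\sqrt\rho .$$

On this event $\Theta_j$ is feasible, so $\|\widehat\Theta_j\|_1\le M$ and
$$\|\widehat\Theta_j-\Theta_j\|_\infty\le M\|\Sigma\widehat\Theta_j-\mathbf e_j\|_\infty\le2M\lambda.$$
The debiasing term has absolute value at most $M\lambda/(1-\lambda)$. Hence $T_{\overline E}\le4M\lambda\sqrt n$ for large $n$.

Given the data, each $Z_{jk}$ is a centered normal variable. By the Minkowski and Cauchy–Schwarz inequalities, its standard deviation is at most $\sigma=9\rho M^2+M$ on the same event. A union bound gives $c(\alpha,\overline E)\le\sigma\sqrt{2\log(d^2/\alpha)}$. Therefore $T_{\overline E}+c(\alpha,\overline E)<C\sqrt{\log d}$ for a sufficiently large constant $C$, which proves (Q3). ∎
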